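\documentclass[reqno]{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\id}{id}
\newcommand{\loc}{\mathrm{loc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[Three-dimensional minimal graphs]{A sharp Bernstein theorem for three-dimensional minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

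\begin{document}

\begin{abstract}
We show that an entire minimal graph over $\R^3$, of any codimension, is a plane if its gradient is bounded in mean square on a sequence of large balls. This removes the pointwise gradient bound from the theorem of Barbosa and Fischer-Colbrie of 1979--80. The result holds for stationary Sobolev graphs, and in that class it fails for every exponent below $2$.
\end{abstract}

\maketitle

\noindent{\sc MSC (2020): 35B08, 35B65, 49Q05, 53A10.}

\section{Introduction}

The graph of a smooth map $u:\Omega\subset\R^m\to\R^n$ carries the metric $g=\id+Du^TDu$. It is a minimal submanifold of $\R^{m+n}$ exactly when
\begin{equation}\label{MSS}
\partial_i\big(\sqrt{\det g}\,g^{ij}\partial_ju\big)=0,\qquad \partial_i\big(\sqrt{\det g}\,g^{ij}\big)=0 .
\end{equation}
More generally, we call a Sobolev map \emph{stationary} if its graph has locally finite area and vanishing first variation, see Definition \ref{def:stat}. Smooth solutions and Lipschitz weak solutions of \eqref{MSS} are stationary. The Bernstein problem asks for conditions under which a solution defined on all of $\R^m$ is affine.

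When $n\ge2$ some growth condition is needed, because holomorphic maps solve \eqref{MSS}. The classical one is a bound on $|Du|$. It suffices if $n=1$, by Moser \cite{MOS}, and if $m=2$, by Chern and Osserman \cite{CO}. It does not suffice if $m\ge4$ and $n\ge3$, because of the Lawson--Osserman cone \cite{LO} and its smoothings \cite{DY}. The borderline dimension $m=3$ was settled by Barbosa \cite{BAR} and Fischer-Colbrie \cite{FC}: an entire solution on $\R^3$ with bounded gradient is affine, whatever the codimension.

How far can their hypothesis be weakened? In codimension one, linear growth of $u$ implies a gradient bound \cite{BDM}. This fails for $m=3$ and $n=2$: the generalized helicoid (see \cite{BDJ})
\begin{equation}\label{helicoid}
u(z,s)=ze^{is},\qquad (z,s)\in\C\times\R,
\end{equation}
is an entire solution of linear growth. The next candidate is a bound on the averages of $|Du|^p$. We determine the exponents for which such a bound forces a stationary map to be affine.

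\begin{theorem}\label{main}
Let $n\ge1$ be arbitrary.
\begin{enumerate}[(i)]
\item If $u:\R^3\to\R^n$ is stationary and
\[
\liminf_{R\to\infty}\fint_{B_R}|Du|^2\,dx<\infty,
\]
then $u$ is affine.
\item The one-homogeneous map $u_*:\C\times\R\to\C$ given by
\begin{equation}\label{veronese}
u_*(z,s)=\frac{z^2}{\sqrt3\,s+\sqrt{3s^2+2|z|^2}}
\end{equation}
is stationary and not affine, and $\sup_R\fint_{B_R}|Du_*|^p\,dx<\infty$ for all $1\le p<2$.
\end{enumerate}
\end{theorem}

To our knowledge, (i) is new also for smooth solutions, and also with $2$ replaced by any larger finite exponent. The graph in (ii) is the classical cone over the Veronese surface. The argument for (i) applies at small scales as well. There it gives a criterion at a single point, which contains the smoothness of Lipschitz stationary maps in dimension three \cite{BAR,FC}.

\begin{theorem}\label{reg}
Let $u:\Omega\subset\R^3\to\R^n$ be stationary and let $x_0\in\Omega$. Then $u$ is real analytic near $x_0$ if and only if $\liminf_{r\to0}\fint_{B_r(x_0)}|Du|^2\,dx<\infty$.
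\end{theorem}

By \eqref{veronese} the exponent is again optimal. The Veronese surface is not orientable, and for oriented minimizers a bound on the mean area is enough.

\begin{theorem}\label{min}
Let $u:\R^3\to\R^n$ be smooth, and let its graph be area-minimizing as an integral current. If $\liminf_{R\to\infty}\fint_{B_R}\sqrt{\det g}\,dx<\infty$, then $u$ is affine. In particular this holds if $u$ has linear growth and its graph has Euclidean volume growth.
\end{theorem}

\begin{rem}
Other Bernstein theorems in higher codimension impose a pointwise condition on the graph. Examples are a bound on the slope or on the products of two singular values of $Du$ \cite{WANG,JXY,DJX}, a flat normal bundle \cite{SWX}, or a Gauss map of rank at most two \cite{JXY2}. Those results are not restricted to dimension three. Ours are, but they require no pointwise condition.
\end{rem}

\begin{rem}
The map $u_*$ is discontinuous along a half-line. We do not know whether the exponent $2$ is also optimal among smooth entire solutions, or whether Theorem \ref{min} holds for smooth solutions that are not minimizing.
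\end{rem}

The proof has three parts. First, a form of the monotonicity formula bounds the height and the area of the graph by the Dirichlet energy of $u$, so that a tangent cone at infinity exists. Without a gradient bound this cone may have a vertical part, and the rest of it is only a $W^{1,2}$ graph. Second, we show that the vertical part does not contribute to the conservation laws coming from rotations. The graphical part therefore solves a planar system by itself. Third, we prove that solutions of this system are smooth, which brings us back to the classical case of a Lipschitz cone.

For the third part we use measurable isothermal coordinates and the link between inner variations and convex potentials. Both were applied to planar Lipschitz solutions of the minimal surface system by Hirsch, Mooney and Tione \cite{HMT}, see also \cite{TIO}. Our conformal structure has unbounded distortion. We make the distortion bounded by composing with Lewy's transformation of the convex potential, a classical device for minimal graphs \cite[\S5]{OSS}.

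Section \ref{s:prel} collects notation and known results. In Section \ref{s:strategy} we prove Theorems \ref{main}(i) and \ref{reg}, assuming the three parts above. These are established in Sections \ref{s:height}, \ref{s:planar} and \ref{s:reg}. Section \ref{s:min} treats minimizers, and the two examples are checked in the Appendix.

\section{Preliminaries and notation}\label{s:prel}

\subsection{Notation}
Points of $\R^3\times\R^n$ are written $Z=(x,y)$, and $\pi(Z)=x$. Balls in $\R^3$ are denoted by $B_r$ and balls in $\R^{3+n}$ by $\mathbf B_r$. We write $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ for the Euclidean products of vectors and of matrices, and we sum over repeated indices.

Let $\mu_1^2\ge\mu_2^2\ge\mu_3^2\ge1$ be the eigenvalues of $g=\id+Du^TDu$, with $\mu_i>0$. Set
\[
a=\mu_1\mu_2\mu_3=\sqrt{\det g},\qquad b=\mu_1\mu_2 .
\]
Then
\begin{equation}\label{bbound}
1\le b\le\min\{a,\,1+|Du|^2\}.
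\end{equation}
For a $3$-plane $T\subset\R^{3+n}$, let $\sigma_1(T)\le\sigma_2(T)\le\sigma_3(T)$ be the singular values of $\pi|_T$, and let $J(T)$ be their product. These functions are continuous in $T$. We write $\nabla^T$ and $\dv_T$ for the gradient and the divergence along $T$. If $T$ is the graph of $Du(x)$, then $\sigma_i=1/\mu_i$ and $J=1/a$. In that case every function $\chi=\chi(x)$ satisfies
\begin{equation}\label{cutoff}
a\,|\nabla^T\chi|\le b\,|D\chi| .
\end{equation}

\subsection{Stationary graphs}
Let $u\in W^{1,1}_{\loc}(\Omega,\R^n)$ with $a\in L^1_{\loc}(\Omega)$. Put $X(x)=(x,u(x))$ and let $T_x$ be the graph of $Du(x)$. By the area formula,
\[
\int\phi\,dV_u=\int_\Omega\phi(X(x),T_x)\,a(x)\,dx
\]
defines an integral $3$-varifold $V_u$ of multiplicity one in $\Omega\times\R^n$. Its weight $\|V_u\|$ is the image of $a\,dx$ under $X$, so $X(x)\in\spt\|V_u\|$ for a.e.\ $x$.

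\begin{definition}\label{def:stat}
Such a map $u$ is \emph{stationary} if
\begin{equation}\label{stat}
\int\dv_TY\,dV_u=0\qquad\text{for all }Y\in C^1_c(\Omega\times\R^n,\R^{3+n}).
\end{equation}
\end{definition}

By cutting off in $y$, \eqref{stat} extends to fields that are bounded in $C^1$ and supported in $K\times\R^n$, with $K\subset\Omega$ compact. In particular, stationary maps solve \eqref{MSS} in the sense of distributions. Conversely, a locally Lipschitz weak solution is stationary, as one sees by testing with $Y\circ X$.

We use the following facts on a stationary integral $3$-varifold $V$, see \cite{ALL,SIM}.
\begin{enumerate}[(V1)]
\item For $p\in\spt\|V\|$, the ratio $\|V\|(\mathbf B_r(p))/|B_r|$ is nondecreasing in $r$ and at least $1$. If it is constant, then $V$ is a cone with vertex $p$.
\item Rescalings of $V$ about $p$, at scales tending to $0$, subconverge to a stationary integral cone. The same holds at scales tending to $\infty$ if the ratio is bounded. The supports converge locally in the Hausdorff sense. On a cone with vertex $0$ one has $Z\in T$ for a.e.\ $(Z,T)$.
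\item If a tangent cone at $p$ is a plane of multiplicity one, then $V$ is a real analytic submanifold near $p$.
\end{enumerate}
The classical theorem on Lipschitz cones enters in the following form.

\begin{theorem}[Han, Nadirashvili and Yuan \cite{HNY}]\label{hny}
Let $(c^{ij})$ be bounded, measurable and uniformly elliptic on $\R^3$. If $w\in W^{2,2}_{\loc}(\R^3)$ is one-homogeneous and $c^{ij}\partial_{ij}w=0$ a.e., then $w$ is linear.
\end{theorem}

Consequently, a one-homogeneous map $v:\R^3\to\R^n$ that is smooth and solves $g^{ij}\partial_{ij}v=0$ away from the origin is linear. Indeed, $Dv$ is bounded and $|D^2v|\le C/|x|$.

\subsection{Planar mappings}
We need two standard results.
\begin{enumerate}[(P1)]
\item A map in $W^{1,2}_{\loc}(\R^2,\R^2)$ with a.e.\ positive Jacobian has a continuous representative. This representative maps null sets to null sets, so the area formula holds for it \cite[Chapters 2 and 4]{HK}.
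\item Let $S$ be a measurable, symmetric, uniformly elliptic matrix field on a disc. There is a quasiconformal homeomorphism $\phi$ with
\[
D\phi\,S\,D\phi^T=\sqrt{\det S}\,\det D\phi\,\id\qquad\text{a.e.}
\]
Quasiconformal changes of variable preserve null sets and $W^{1,2}_{\loc}$, and they obey the chain rule \cite[Chapters 3, 5 and 10]{AIM}.
\end{enumerate}

\section{Main Theorem and strategy}\label{s:strategy}

Theorems \ref{main}(i) and \ref{reg} follow from one statement about rescalings. Throughout the paper we work in this setting:
\begin{equation}\label{setting}
\begin{gathered}
u\text{ is stationary in }\Omega,\qquad 0\in\spt\|V_u\|,\qquad B_{6r_j}\subset\Omega,\\
r_j\to0\ \text{ or }\ r_j\to\infty,\qquad u_j(x)=u(r_jx)/r_j .
\end{gathered}
\end{equation}

\begin{prop}\label{flat}
Assume \eqref{setting} and $\sup_j\fint_{B_{6r_j}}|Du|^2\,dx<\infty$. Then $(u_j)$ is bounded in $L^\infty(B_2)$, and a subsequence of $V_{u_j}$ converges to $V_v$ for some linear map $v$.
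\end{prop}

\begin{proof}
By \eqref{bbound} and Lemma \ref{cone}, the $u_j$ are bounded on $B_2$, and a subsequence of $V_{u_j}$ converges to a stationary cone $V$. Lemma \ref{split} describes $V$. Its part in $\{J>0\}$ is $V_v$, where $v\in W^{1,2}_{\loc}\cap L^\infty_{\loc}$ is one-homogeneous. Its part in $\{J=0\}$ satisfies $\pi(T)=\R x$.

Put $h(t)=v(t,1)$ and $W(t)=(t,1,h(t))$ for $t\in\R^2$. Lemma \ref{system} gives
\[
\dv(DW\,A)=0,
\]
where $(A^{\alpha\beta})$ is a positive multiple of $\big((g^{-1}\tau_\alpha,\tau_\beta)\big)$ and $\tau_\alpha=e_\alpha-t_\alpha e_3$. By Proposition \ref{smooth}, $h$ is smooth. The first two rows of the system say that $\dv A=0$, so the last $n$ rows become $A^{\alpha\beta}\partial_{\alpha\beta}h=0$. Homogeneity gives
\[
D^2v(t,1)=\partial_{\alpha\beta}h\ \tau_\alpha\otimes\tau_\beta .
\]
Thus $v$ is smooth and solves $g^{ij}\partial_{ij}v=0$ in $\{x_3>0\}$. After rotating $\R^3$, the same holds in every open half-space bounded by a plane through $0$. By Theorem \ref{hny}, $v$ is linear. Lemma \ref{vertical} then gives $V=V_v$.
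\end{proof}

\begin{proof}[Proof of Theorems \ref{main}(i) and \ref{reg}]
By Lemma \ref{height} and $b\le a$, stationary maps are locally bounded. Hence $\spt\|V_u\|$ has a point above each point of $\Omega$. After a translation we may assume $0\in\spt\|V_u\|$, and $x_0=0$ in Theorem \ref{reg}.

For Theorem \ref{main}(i), apply Proposition \ref{flat} with $r_j\to\infty$. The mass ratio at $0$ tends to $1$ at infinity. By (V1) it is constant and $V_u$ is a cone. Therefore $V_u=V_{u_j}\to V_v$, and $u=v$ a.e.

For Theorem \ref{reg}, necessity is clear. For sufficiency, apply Proposition \ref{flat} with $r_j\to0$. By (V3), $\spt\|V_u\|$ is an analytic submanifold near $0$. Its tangent plane at $0$ is the graph of $v$, so in some ball $\mathbf B_\delta$ it is the graph of an analytic map $w$. Since $|u|\le Cr_j$ on $B_{2r_j}$, for large $j$ we have $X(x)\in\mathbf B_\delta\cap\spt\|V_u\|$ for a.e.\ $x\in B_{2r_j}$. Thus $u=w$ a.e.\ in that ball.
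\end{proof}

\section{Height, area and tangent cones}\label{s:height}

We write $\osc u$ for the diameter of the essential range of $u$.

\begin{lemma}\label{height}
Let $u$ be stationary in $B_{6r}$ and set $E=\fint_{B_{6r}}b\,dx$. Then, with an absolute constant $C$,
\[
\osc_{B_{2r}}u\le CrE,\qquad \fint_{B_r}a\,dx\le CE^2 .
\]
\end{lemma}

\begin{proof}
By scaling let $r=1$, and assume $E<\infty$. Fix $\chi\in C_c^\infty(B_6)$ with $0\le\chi\le1$, $\chi=1$ on $B_3$ and $|D\chi|\le1$. Let $p\in\spt\|V_u\|$ with $\pi(p)\in B_2$, and put $\rho=(1+|Z-p|^2)^{1/2}$. For every $3$-plane $T$,
\[
\dv_T\big(\rho^{-3}(Z-p)\big)\ge3\rho^{-3}-3\rho^{-5}|Z-p|^2=3\rho^{-5}.
\]
We test \eqref{stat} with $\chi(x)\rho^{-3}(Z-p)$. By (V1) on $\mathbf B_1(p)$ and by \eqref{cutoff}, there is an absolute $c>0$ with
\begin{equation}\label{point}
c\le\int3\chi\rho^{-5}\,dV_u\le\int\rho^{-2}|\nabla^T\chi|\,dV_u\le\int_{B_6}\frac{b(x)}{1+|X(x)-p|^2}\,dx .
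\end{equation}

Let $e\in\R^n$ be a unit vector and $w=(u,e)$. Since $w$ is a Sobolev function, its essential range on $B_2$ is an interval $I$. Inequality \eqref{point} applies to $p=X(x')$ for a.e.\ $x'\in B_2$. Hence
\[
c\le\int_{B_6}\frac{b(x)}{1+(w(x)-s)^2}\,dx
\]
for a dense set of $s\in I$, and by continuity for all $s\in I$. Integrating in $s$ gives $|I|\le C\int_{B_6}b\,dx$. As $e$ is arbitrary, the first estimate follows.

Now take $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$, $\chi=1$ on $B_1$ and $|D\chi|\le2$. Since $u$ is bounded on $B_2$, we may test with $\chi(x)(Z-p)$. Using \eqref{cutoff} again,
\[
3\int\chi a\,dx\le2\Big(4+\osc_{B_2}u\Big)\int_{B_2}b\,dx\le CE^2,
\]
because $E\ge1$.
\end{proof}

\begin{lemma}\label{cone}
Assume \eqref{setting} and $\sup_j\fint_{B_{6r_j}}b\,dx<\infty$. Then $|u_j|\le\Lambda$ a.e.\ on $B_2$ for some $\Lambda$, and a subsequence of $V_{u_j}$ converges to a stationary integral cone $V$ with
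\begin{equation}\label{coneprop}
\spt\|V\|\subset\{|y|\le\Lambda|x|\},\qquad \int\phi(x)J(T)\,dV=\int\phi\,dx\quad\text{for all }\phi\in C_c(\R^3).
\end{equation}
\end{lemma}

\begin{proof}
Since $0\in\spt\|V_{u_j}\|$, the value $0$ lies in the essential range of $u_j$ on $B_2$. Lemma \ref{height} therefore bounds $|u_j|$ on $B_2$. It also gives
\[
\|V_u\|(\mathbf B_{r_j})\le\int_{B_{r_j}}a\,dx\le Cr_j^3 .
\]
So (V1) and (V2) provide the cone $V$. Over $B_2$ its support lies in $\{|y|\le\Lambda\}$, and the inclusion in \eqref{coneprop} follows by homogeneity. The identity holds for each $V_{u_j}$, because $Ja=1$. It passes to the limit for $\phi\in C_c(B_2)$, and it extends to all $\phi$ by homogeneity.
\end{proof}

By \eqref{coneprop}, the support of $V$ meets $\{x=0\}$ only at the origin. When we test the stationarity of $V$ with a field that vanishes near the origin, it therefore suffices that the field be smooth on $\{x\ne0\}$ and that its support meet $\spt\|V\|$ in a compact set.

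\begin{lemma}\label{vertical}
Let $V$ be as in Lemma \ref{cone}. Suppose that $V\res\{J>0\}=V_v$ for a linear map $v$, and that $\pi(T)=\R x$ for $V$-a.e.\ $(Z,T)$ with $J(T)=0$. Then $V=V_v$.
\end{lemma}

\begin{proof}
The varifold $V'=V\res\{J=0\}=V-V_v$ is a stationary cone. By homogeneity, the image of the measure $|\nabla^T|x||^2\,dV'$ under $(Z,T)\mapsto|x|$ is $\kappa r^2\,dr$ for some finite $\kappa\ge0$.

Take $\eta\in C_c^\infty(0,\infty)$ with $\eta\ge0$ and $\eta\not\equiv0$, and let $Y=\eta(|x|)\,(x/|x|,0)$. When $\pi(T)=\R x$, the map $x/|x|$ has zero derivative along $T$. Thus
\[
0=\int\dv_TY\,dV'=\int\eta'(|x|)\,|\nabla^T|x||^2\,dV'=-2\kappa\int_0^\infty r\eta(r)\,dr ,
\]
and $\kappa=0$. On the other hand, $Z\in T$ gives $(\nabla^T|x|,Z)=|x|>0$ for $V'$-a.e.\ $(Z,T)$. Hence $V'=0$.
\end{proof}

\section{From the tangent cone to a planar system}\label{s:planar}

In this section we assume the hypotheses of Proposition \ref{flat}, and $V$ is the cone of Lemma \ref{cone}.

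\begin{lemma}\label{split}
There is a one-homogeneous map $v\in W^{1,2}_{\loc}\cap L^\infty_{\loc}(\R^3,\R^n)$ with $V\res\{J>0\}=V_v$. Moreover, $\pi(T)=\R x$ for $V$-a.e.\ $(Z,T)$ with $J(T)=0$.
\end{lemma}

\begin{proof}
Along a further subsequence, $u_j\to v$ weakly in $W^{1,2}(B_2)$ and a.e., with $|v|\le\Lambda$. For $\phi\in C_c(B_2\times\R^n)$,
\begin{equation}\label{horizontal}
\int\phi(Z)J(T)\,dV=\lim_j\int\phi(x,u_j(x))\,dx=\int\phi(x,v(x))\,dx .
\end{equation}
Since $V$ is a cone, \eqref{horizontal} implies that for each $\lambda\in(0,1)$ we have $v(\lambda x)=\lambda v(x)$ for a.e.\ $x\in B_2$. So $v$ agrees a.e.\ with a one-homogeneous map on $\R^3$, and \eqref{horizontal} holds for all $\phi\in C_c(\R^{3+n})$.

By \eqref{horizontal}, the weight of $V\res\{J>0\}$ has the same null sets as the area measure on the graph of $v$, taken over the points of approximate differentiability. Both measures are rectifiable, so their approximate tangent planes agree a.e. Dividing \eqref{horizontal} by $J$ shows that the two measures coincide. Thus $V\res\{J>0\}=V_v$.

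For $K,M>1$ consider the open set
\[
O=\{(Z,T):\ |x|<1,\ \sigma_1(T)<1/K,\ \sigma_2(T)>1/M\}.
\]
At points where the tangent plane of the graph of $u_j$ lies in $O$, we have $\mu_1>K$ and $\mu_3\le\mu_2<M$. There $a\le M^2\mu_1^2/K$. Hence
\[
V(O)\le\liminf_jV_{u_j}(O)\le\frac{M^2}{K}\,\sup_j\int_{B_1}(1+|Du_j|^2)\,dx .
\]
Let $K\to\infty$, then $M\to\infty$, and use homogeneity. We find that $\sigma_2=0$ holds $V$-a.e.\ on $\{\sigma_1=0\}=\{J=0\}$. So $\pi(T)$ has dimension at most one there. It contains $x\ne0$, because $Z\in T$.
\end{proof}

To a map $h\in W^{1,2}_{\loc}(\R^2,\R^n)$ we associate
\begin{equation}\label{defA}
\begin{gathered}
W(t)=(t,1,h(t)),\qquad \gamma_{\alpha\beta}=(\partial_\alpha W,\partial_\beta W)-\frac{(\partial_\alpha W,W)(\partial_\beta W,W)}{|W|^2},\\
A=|W|^{-2}\sqrt{\det\gamma}\;\gamma^{-1}.
\end{gathered}
\end{equation}
For $\xi\in\R^2$ the third component of $DW\xi$ vanishes, so $(DW\xi,W)^2\le(|W|^2-1)|DW\xi|^2$. It follows that
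\[
|W|^{-2}|DW\xi|^2\le(\gamma\xi,\xi)\le|DW\xi|^2 .
\]
In particular $\gamma$ is positive definite. The operator norm of $\sqrt{\det\gamma}\,\gamma^{-1/2}$ equals that of $\gamma^{1/2}$, which is at most $|DW|$. Since $|W|\ge1$, we obtain
\begin{equation}\label{Abound}
\det A=|W|^{-4},\qquad |A\xi|\le|DW\,A\xi|\le|W|\,|\gamma^{1/2}A\xi|\le|DW|\,|\xi| .
\end{equation}
So $A$ and $DW\,A$ belong to $L^2_{\loc}$.

\begin{lemma}\label{system}
Let $v$ be as in Lemma \ref{split} and $h(t)=v(t,1)$. Then $h\in W^{1,2}_{\loc}\cap L^\infty_{\loc}(\R^2,\R^n)$ and
\begin{equation}\label{planar}
\dv(DW\,A)=0\qquad\text{in the sense of distributions on }\R^2 .
\end{equation}
If $g$ and $a$ are computed from $Dv(t,1)$, and $\tau_\alpha=e_\alpha-t_\alpha e_3$, then
\begin{equation}\label{Ag}
A^{\alpha\beta}=|W|^{-3}a\,(g^{-1}\tau_\alpha,\tau_\beta).
\end{equation}
\end{lemma}

\begin{proof}
The integrability of $h$ follows from that of $v$ by homogeneity. The basis $e_1,e_2,(t,1)$ of $\R^3$ has determinant one, and its dual basis is $\tau_1,\tau_2,e_3$. In this basis $g$ is the Gram matrix $G$ of $\partial_1W,\partial_2W,W$. The Schur complement of the last entry of $G$ is $\gamma$. Hence $a^2=\det G=|W|^2\det\gamma$ and $(g^{-1}\tau_\alpha,\tau_\beta)=(\gamma^{-1})^{\alpha\beta}$. This proves \eqref{Ag}.

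Fix $e\in\R^{3+n}$, $\varphi\in C_c^\infty(\R^2)$, and $\eta\in C_c^\infty(0,\infty)$ with $\int\eta(r)r^2\,dr=1$. Put $\hat\varphi(x)=\varphi(x_1/x_3,x_2/x_3)$ for $x_3>0$ and $\hat\varphi=0$ otherwise. This function is smooth for $x\ne0$. We test $V$ with
\[
Y=\eta(|Z|)\,\hat\varphi(x)\,N(Z),\qquad N(Z)=x_3e-(Z,e)e_3 .
\]
The field $N$ is linear and antisymmetric, so $\dv_TN=0$ and $(N,Z)=0$. Moreover $\nabla^T|Z|=Z/|Z|$ holds $V$-a.e. Therefore
\begin{equation}\label{rotation}
\int\eta(|Z|)\,(\nabla^T\hat\varphi,N)\,dV=0 .
\end{equation}
As $\hat\varphi$ is zero-homogeneous in $x$, Lemma \ref{split} gives $\nabla^T\hat\varphi=0$ a.e.\ on $\{J=0\}$. So \eqref{rotation} holds with $V_v$ in place of $V$.

On $\{x_3>0\}$, $N$ equals $x_3^2$ times the gradient of $(Z,e)/x_3$. Write $x=r(t,1)$. Then $dx=r^2\,dr\,dt$ and $Dt_\alpha=\tau_\alpha/r$, and on the graph of $v$ we have $Z=rW(t)$. Thus \eqref{rotation} becomes
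\[
\int_{\R^2}\Big(\int_0^\infty\eta(r|W|)\,r^2\,dr\Big)\,a\,(g^{-1}\tau_\alpha,\tau_\beta)\,\partial_\alpha\varphi\,(\partial_\beta W,e)\,dt=0 .
\]
The inner integral is $|W|^{-3}$. By \eqref{Ag}, this is \eqref{planar}.
\end{proof}

\section{Regularity for the planar system}\label{s:reg}

We first treat the system in isothermal coordinates. The second assertion below is a variant of Lewy's theorem on harmonic homeomorphisms \cite{LEWY}.

\begin{lemma}\label{lewy}
Let $D\subset\C$ be a domain. Let $U=(f,1,k)\in W^{1,2}_{\loc}\cap L^\infty_{\loc}(D,\R^2\times\R\times\R^n)$ be a weak solution of
\begin{equation}\label{conformal}
\dv(|U|^{-2}DU)=0 .
\end{equation}
Then $U$ is real analytic. Suppose in addition that $\det Df\ge0$, that $\det Df\not\equiv0$, and that $f$ is injective on $\{\det Df>0\}$. Then $\det Df>0$ everywhere in $D$.
\end{lemma}

\begin{proof}
The coefficient $|U|^{-2}$ is locally bounded above and below, so each component of $U$ is H\"older continuous. Schauder estimates make $U$ smooth. It solves an analytic elliptic system, so it is analytic \cite{MOR}.

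Fix a point of $D$. We may take it to be $\zeta=0$, and we subtract $f(0)$ from $f$. The components $f_1,f_2$ solve one linear equation of the form $\Delta w+(\beta,Dw)=0$. They are linearly independent, since $\det Df\not\equiv0$. So every nontrivial linear combination of them has a nonzero leading Taylor polynomial at $0$, and this polynomial is harmonic. Let $\operatorname{Re}(c_1\zeta^l)$ and $\operatorname{Re}(c_2\zeta^q)$ be those of $f_1$ and $f_2$. If $l=q$ and $c_1/c_2\in\R$, we subtract a multiple of $f_1$ from $f_2$ to raise $q$. This changes neither $\det Df$ nor the injectivity assumption. Now
\[
\det Df=lq\operatorname{Im}\big(c_1\bar c_2\,\zeta^{l-1}\bar\zeta^{\,q-1}\big)+O(|\zeta|^{l+q-1}).
\]
If $l\ne q$ this changes sign. Hence $l=q$ and $\operatorname{Im}(c_1\bar c_2)>0$. So $\det Df>0$ in a punctured neighborhood of $0$, and $f(\zeta)=P(\zeta^l)+O(|\zeta|^{l+1})$ for an invertible real linear map $P$. The local degree of $f$ at $0$ is then $l$, and small nonzero values have $l$ preimages in $\{\det Df>0\}$. Injectivity forces $l=1$, that is, $\det Df(0)>0$.
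\end{proof}

\begin{prop}\label{smooth}
Let $h\in W^{1,2}_{\loc}\cap L^\infty_{\loc}(\R^2,\R^n)$, and define $W$ and $A$ by \eqref{defA}. If \eqref{planar} holds, then $h$ agrees a.e.\ with a real analytic map.
\end{prop}

\begin{proof}
\fbox{Step 1: The convex potential.} The first two rows of \eqref{planar} read $\dv A=0$. Since $A\in L^2_{\loc}$ is symmetric, there is $\psi\in W^{2,2}_{\loc}(\R^2)$ with
\[
D^2\psi=\begin{pmatrix}A^{22}&-A^{12}\\-A^{12}&A^{11}\end{pmatrix}.
\]
This matrix is positive definite, so $\psi$ is convex. By \eqref{Abound},
\[
d:=\det D^2\psi=|W|^{-4}
\]
is at most $1$ and locally bounded away from $0$.

Let $L(t)=t+D\psi(t)$. Then $L\in W^{1,2}_{\loc}$ and $\det DL\ge1$. By (P1), $L$ is continuous, maps null sets to null sets, and satisfies the area formula. Convexity gives $|L(t)-L(t')|\ge|t-t'|$. So $L$ is a homeomorphism of $\R^2$ whose inverse $F$ is $1$-Lipschitz. Both maps preserve null sets, and $DF=(DL)^{-1}\circ F$ a.e.

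\medskip
\noindent\fbox{Step 2: A uniformly elliptic equation.} Define
\[
\widetilde W=W\circ F,\qquad S=\frac{DL\,A\,DL^T}{\det DL}\circ F .
\]
At a.e.\ point, choose orthonormal coordinates in which $D^2\psi=\operatorname{diag}(m_1,m_2)$. Then $A=\operatorname{diag}(m_2,m_1)$ and $DL=\operatorname{diag}(1+m_1,1+m_2)$. Hence
\[
S\circ L=\operatorname{diag}\Big(\frac{d+m_2}{1+m_2},\ \frac{d+m_1}{1+m_1}\Big).
\]
Both entries lie in $[d,1]$. Thus $S$ is locally uniformly elliptic, and its definition gives $\det S=|\widetilde W|^{-4}$.

We claim that $\widetilde W\in W^{1,2}_{\loc}$. For a compact set $K$ and a matrix field $H\in L^2(K)$, the area formula gives
\begin{equation}\label{compose}
\int_{L(K)}|(H\circ F)\,DF|=\int_K|H\,(DL)^{-1}|\det DL\le\|H\|_{L^2(K)}\|DL\|_{L^2(K)} .
\end{equation}
Let $W_i$ be mollifications of $W$. They converge in $W^{1,2}_{\loc}$ and a.e., and they are locally uniformly bounded. So $W_i\circ F\to\widetilde W$ in $L^1_{\loc}$. By \eqref{compose} with $H=DW_i-DW$, their gradients converge in $L^1_{\loc}$ to $(DW\circ F)\,DF$. This is therefore the weak gradient of $\widetilde W$. By \eqref{Abound},
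\[
\int_{L(K)}\langle D\widetilde W S,D\widetilde W\rangle=\int_K\langle DW\,A,DW\rangle<\infty ,
\]
and the claim follows from the ellipticity of $S$.

If $\eta\in C_c^\infty(\R^2,\R^{3+n})$, then $\eta\circ L$ belongs to $W^{1,2}$ and has compact support. It is an admissible test function in \eqref{planar}, since $DW\,A\in L^2_{\loc}$. Thus
\[
\int\langle D\widetilde W S,D\eta\rangle=\int\langle DW\,A,D(\eta\circ L)\rangle=0 .
\]

\medskip
\noindent\fbox{Step 3: Isothermal coordinates.} We now change variables as in \cite[Lemma 4.1]{HMT}. On an arbitrary disc, let $\phi$ be given by (P2) for $S$, and set $U=\widetilde W\circ\phi^{-1}\in W^{1,2}_{\loc}\cap L^\infty$. Since $\sqrt{\det S}=|\widetilde W|^{-2}$, for every test function $\eta$ we have
\[
\int|U|^{-2}\langle DU,D\eta\rangle=\int\langle D\widetilde W S,D(\eta\circ\phi)\rangle=0 .
\]
So $U$ solves \eqref{conformal}, and it is analytic by Lemma \ref{lewy}. Its first two components form the map $f=F\circ\phi^{-1}$, which is an orientation-preserving homeomorphism. By the same lemma, $f$ is an analytic diffeomorphism. Hence $W=U\circ f^{-1}$ is analytic on the image of $f$. These images cover $\R^2$.
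\end{proof}

\section{Area-minimizing graphs}\label{s:min}

Here the $L^2$ bound is replaced by a theorem of De Lellis, Spadaro and Spolaor \cite{DSS}: the spherical cross-section of a three-dimensional area-minimizing integral cone is, outside a finite set, a smooth embedded minimal surface with locally constant multiplicity.

\begin{proof}[Proof of Theorem \ref{min}]
Assume $u(0)=0$. Since $b\le a$, Lemma \ref{cone} applies with $r_j\to\infty$ and yields a cone $V$. As in Section \ref{s:strategy}, it suffices to show that $V=V_v$ for a linear map $v$. Along a subsequence, the oriented graphs of $u_j$ converge to an area-minimizing cone $\mathbf C$ whose varifold is $V$ \cite[\S34--35]{SIM}.

Let $\Gamma=\spt\|V\|\cap\Sph^{n+2}$, and let $Q\subset\Gamma$ be the finite set given by \cite{DSS}. By \eqref{coneprop}, $\omega=x/|x|$ is a continuous map from $\Gamma$ to $\Sph^2$. For $\phi\ge0$ we have $\mathbf C(\phi\,dx_1\wedge dx_2\wedge dx_3)\ge0$, because this holds for graphs. So we can orient $\Gamma\setminus Q$ in such a way that $\omega$ has nonnegative Jacobian. Let $\Gamma_0\subset\Gamma\setminus Q$ be the open set where the Jacobian is positive.

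By \eqref{coneprop} and the area formula, a.e.\ point of $\Sph^2$ has exactly one preimage in $\Gamma_0$, counted with multiplicity. Since $\omega$ is a local diffeomorphism on $\Gamma_0$, it is injective there and has dense image. Moreover, $V\res\{J>0\}$ is the cone over $\Gamma_0$ with multiplicity one.

\medskip
\noindent\fbox{Step 1: The cone over $\Gamma_0$ is a plane.} Near any point of $\Gamma$ we may assume $x_3>0$, after a rotation of $\R^3$. On $\Gamma\setminus Q$ we have $\Delta_\Gamma Z=-2Z$. The map $U=Z/x_3$ satisfies $|U|^{-2}=x_3^2$ and
\[
\dv_\Gamma(x_3^2\nabla U)=x_3\Delta_\Gamma Z-Z\Delta_\Gamma x_3=0 .
\]
In isothermal coordinates this is \eqref{conformal}, and $f$ represents $\omega$ in an affine chart. By Lemma \ref{lewy}, $\Gamma_0$ is closed in $\Gamma\setminus Q$. Hence $\overline{\Gamma_0}\subset\Gamma_0\cup Q$, and the set $Q'=\Sph^2\setminus\omega(\Gamma_0)$ is finite.

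Let $\Phi=(\omega|_{\Gamma_0})^{-1}$ and $q\in Q'$. The cluster set of $\Phi$ at $q$ is connected and contained in $Q$, so it is a single point $p$. The image under $\Phi$ of a small punctured disc about $q$ is conformally an annulus $\{\varrho<|\zeta|<1\}$, with $\varrho\ge0$, whose inner end tends to $p$. By monotonicity, $\Gamma\cap\mathbf B_r(p)$ has area $O(r^2)$. Logarithmic cutoffs in $|Z-p|$ therefore give functions of arbitrarily small Dirichlet energy that equal $1$ near the inner end and $0$ near the outer end. It follows that $\varrho=0$.

On this punctured disc $U$ is bounded and has finite energy, so it solves \eqref{conformal} across $\zeta=0$. By Lemma \ref{lewy}, $f$ is a local diffeomorphism at $0$. Thus $\Phi$ extends smoothly across $q$. The cone over $\overline{\Gamma_0}$ is then the graph of a one-homogeneous map $v$ that is smooth and solves $g^{ij}\partial_{ij}v=0$ away from $0$. By Theorem \ref{hny}, $v$ is linear.

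\medskip
\noindent\fbox{Step 2: There is no vertical part.} We first show that the fibers of $\omega$ are connected. Fix $x\in\Sph^2$ and $r\in(0,1)$. A subsequence of the graphs of $u_j$ over $\overline B_r(x)$ converges in the Hausdorff sense to a compact connected set $K_r$. By (V2),
\[
\spt\|V\|\cap\pi^{-1}(x)\subset K_r\subset\spt\|V\|\cap\pi^{-1}(\overline B_r(x)).
\]
As $r\to0$, the sets $K_r$ converge to $\spt\|V\|\cap\pi^{-1}(x)$. This set is therefore connected, and it is homeomorphic to $\omega^{-1}(x)$.

A point of $\Gamma_0$ is isolated in its fiber, so it is the whole fiber. Consequently $\omega$ maps $\Gamma\setminus\Gamma_0$ into the finite set $Q'$. It is then locally constant on the surface $\Gamma\setminus(\Gamma_0\cup Q)$. This means that $\pi(T)=\R x$ holds $V$-a.e.\ on $\{J=0\}$, and Lemma \ref{vertical} gives $V=V_v$.

For the last assertion of the theorem, note that linear growth places the graph over $B_R$ inside $\mathbf B_{CR}$ for $R\ge1$. Euclidean volume growth then gives $\int_{B_R}a\,dx\le CR^3$.
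\end{proof}

\appendix

\section{The two examples}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
For $(\zeta,\lambda)\in\C\times\R$ let
\[
\Psi(\zeta,\lambda)=\Big(\sqrt3\,\lambda\zeta,\ \lambda^2-\tfrac12|\zeta|^2,\ \tfrac{\sqrt3}2\zeta^2\Big)\in\C\times\R\times\C .
\]
Then $|\Psi|=|\zeta|^2+\lambda^2$. On $\Sph^2$, with $\zeta=e^{i\varphi}\sin\theta$ and $\lambda=\cos\theta$, one computes
\[
|\Psi_\theta|^2=3,\qquad(\Psi_\theta,\Psi_\varphi)=0,\qquad|\Psi_\varphi|^2=3\sin^2\theta .
\]
The components of $\Psi$ are harmonic quadratic forms, so $\Delta\Psi=-2\Psi$ in the induced metric. Thus $\Psi(\Sph^2)$ is minimal in $\Sph^4$. It is the Veronese surface, an embedded projective plane. The cone $\Psi(\R^3)$, taken with multiplicity one, is a stationary varifold in $\R^5$.

Write $\Psi=(z,s,w)$. Given $z\ne0$ and $s$, the equations $z=\sqrt3\lambda\zeta$ and $s=\lambda^2-\frac12|\zeta|^2$ have exactly two solutions $\pm(\zeta,\lambda)$. They satisfy
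\[
|\zeta|^2=\sqrt{s^2+\tfrac23|z|^2}-s,\qquad\frac{\zeta^2}{|\zeta|^2}=\frac{z^2}{|z|^2}.
\]
Therefore
\[
w=\frac12\Big(\sqrt{3s^2+2|z|^2}-\sqrt3\,s\Big)\frac{z^2}{|z|^2}=u_*(z,s).
\]
So the graph of $u_*$ over $\{z\ne0\}$ is the Veronese cone with a set of zero area removed.

The factor in front of $z^2/|z|^2$ is Lipschitz and one-homogeneous. Hence $|u_*|\le C|x|$ and $|Du_*|\le C|x|/|z|$, where $x=(z,s)$. It follows that $u_*\in W^{1,p}_{\loc}$ for $p<2$, and that its graph has finite area over bounded sets. Thus $V_{u_*}$ is the Veronese cone and $u_*$ is stationary. It is not affine, and by homogeneity $\fint_{B_R}|Du_*|^p\,dx$ does not depend on $R$.
\end{proof}

Finally we check \eqref{helicoid}. Identify $e_1,e_2$ with $1,i\in\C$. For $\alpha,\beta\in\{1,2\}$ we have $g_{\alpha\beta}=2\delta_{\alpha\beta}$ and $g_{\alpha3}=(e_\alpha,iz)$, so $g^{\alpha3}e_\alpha=-\frac12g^{33}\,iz$. Also $\partial_{\alpha\beta}u=0$, $\partial_{\alpha3}u=ie_\alpha e^{is}$ and $\partial_{33}u=-ze^{is}$. Hence
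\[
g^{ij}\partial_{ij}u=g^{33}e^{is}(z-z)=0 ,
\]
which for smooth maps is equivalent to \eqref{MSS}.

\end{document}
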